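# The Q-curvature flow on the space of all probability measures

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Two basic questions about a geometric flow are which initial data it accepts and how quickly it forgets them. We study both for the Q-curvature flow.

Let $(M,g_0)$ be a closed connected manifold of even dimension $n$, with critical GJMS operator $P_0$ and Q-curvature $Q_0$. The metric $g=e^{2w}g_0$ has Q-curvature $Q=e^{-nw}(Q_0+P_0w)$. Put
$$\kappa=\int_M Q_0\,dV_0,\qquad \Lambda=(n-1)!\,\mathrm{vol}(S^n).$$
For a smooth positive function $f$, S. Brendle [2] introduced the flow
$$\frac{\partial}{\partial t}g=-\Big(Q-\frac{\overline Q\,f}{\overline f}\Big)g,\tag{1.1}$$
where bars denote mean values with respect to $g$. His main theorem states that, if
$$P_0\ge0,\qquad \ker P_0=\mathbf R,\qquad \kappa<\Lambda,\tag{1.2}$$
then every solution with smooth initial metric exists for all time and converges to a metric with $Q/f$ constant. We assume (1.2) throughout, and we normalize $g_0$ and $g$ to have volume one.

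A conformal metric is determined by its volume form. So the flow acts on a dense subset of the compact space $\mathcal P(M)$ of probability measures with the weak topology. We extend it to the whole space and determine exactly where Brendle's conclusion survives. For $2\kappa m<\Lambda$, put
$$T_0(m)=\frac4n\int_0^m\frac{ds}{\Lambda-2\kappa s}.$$

**Theorem 1.1.** *Let $f$ be constant. The flow (1.1) has a unique continuous extension $[0,\infty)\times\mathcal P(M)\to\mathcal P(M)$, $(t,\mu)\mapsto\mu_t$. It has the following properties.*

(i) *No atoms are created. The mass $y$ of each atom satisfies*
$$\frac{dy}{dt}=\frac n4\,(2\kappa y-\Lambda)$$
*until it equals $0$ or, if $2\kappa\ge\Lambda$, until it equals $1$. It is constant afterwards.*

(ii) *Consider an open time interval on which the set $X$ of atoms does not change and $\mu_t$ is not a point mass. Then $X$ is finite, and on $M\setminus X$ the measure $\mu_t$ is the volume form of a smooth solution of $\partial_tg=-(Q-\kappa)g$.*

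(iii) *Let $m=\max_x\mu(\{x\})$. If $2\kappa m<\Lambda$, the solution is smooth on $M$ for $t>T_0(m)$ and converges to a metric of constant Q-curvature. If $2\kappa m=\Lambda$, the largest atom keeps its mass forever. If $2\kappa m>\Lambda$, it absorbs the whole volume in finite time.*

For example, the Fubini–Study metric on $\mathbf{CP}^2$ satisfies (1.2) with $\kappa=\frac34\Lambda$. There the flow converges to a smooth metric if and only if every atom of $\mu$ has mass less than $\frac23$.

The second theorem holds for every $f$. It decides when the estimates for (1.1) can be made independent of the initial metric.

**Theorem 1.2.** *If $\kappa<\Lambda/2$, then for every $T>\frac{4}{n(\Lambda-2\max\{\kappa,0\})}$ and every $k$ there is a constant $C$ such that all smooth solutions of (1.1) on $[0,\infty)$ satisfy*
$$\|w(t)\|_{C^k}\le C\qquad\text{for all }t\ge T.$$
*For constant $f$, this holds for every $T>T_0(1)$ and fails for every $T<T_0(1)$. If $\kappa\ge\Lambda/2$, there is no such bound for any $f$ and any $T$, even for $k=0$.*

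Real projective space lies exactly on the threshold $\kappa=\Lambda/2$.

Brendle's theorem has been extended in several directions. A. Fardoun and R. Regbaoui [7] treated solutions of bounded energy for large $\kappa$ in dimension four. Q. A. Ngô and H. Zhang [11] allowed $f$ to change sign in a variant of the flow. Y. Bi and J. Li [1] studied the case $\kappa=\Lambda$, and P. T. Ho and S. Lee [9] studied rates of convergence. These papers start from a fixed smooth metric.

Measures as initial data are well understood for the Ricci flow on surfaces and for the Kähler–Ricci flow, and that theory is the model for our statements. J. L. Vázquez [15] described the decay of point masses in the plane. V. Guedj and A. Zeriahi [8] and E. Di Nezza and C. H. Lu [6] started the flow from positive currents; see also [5] for surfaces with atoms. P. Topping and H. Yin proved a sharp delayed smoothing estimate [12] and well-posedness for nonatomic measures [13], [14]. All these works use the maximum principle, which is not available for $n\ge4$.

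We use instead the monotonicity of the equation in $H^{-n/2}$, an idea which goes back to H. Brezis [3] for second order diffusions. A general measure does not lie in $H^{-n/2}$. We therefore subtract an explicit approximate solution, in which mass moves along a tree from small scales to large ones.

We do not prove Theorem 1.1 for nonconstant $f$. Nor do we study regularity at the instants when an atom disappears, or the limit $t\to\infty$ when $2\kappa m=\Lambda$.

Section 2 contains the basic estimates. In Sections 3 to 5 we construct the approximate solution. Theorem 1.2 is proved in Section 6, and Theorem 1.1 in Sections 7 to 10.

## 2. The evolution equation for $u=e^{nw}$

Integrals, distances and derivatives refer to $g_0$, and we write $P=P_0$. The density $u=e^{nw}$ satisfies
$$\partial_tu=-\frac12P\log u-\frac n2Q_0+au,\qquad a=\frac{n\kappa f}{2\int fu}.\tag{2.1}$$
The function $a$ is bounded in every $C^k$, independently of $u$. We put
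$$b=\frac{n\Lambda}4,\qquad\gamma=\frac1{2n}.$$
For constant $f$, $a$ is the number $n\kappa/2$, and $a<2b$.

Let $G$ be the Green operator of $P$, with $G1=0$. Its kernel satisfies the standard estimates (see [10])
$$G(x,y)=-\tfrac2\Lambda\log d(x,y)+O(1),\qquad|\nabla_x^kG(x,y)|\le C\,d(x,y)^{-k}\quad(1\le k<n).$$
We use the norm $\|\xi\|^2=\int\xi\,G\xi+(\int\xi)^2$ on $H^{-n/2}$. The quantity $[\psi]=\|P\psi\|=(\int\psi P\psi)^{1/2}$ is comparable to $\|\nabla^{n/2}\psi\|_{L^2}$. Recall that $L^s$ embeds compactly in $H^{-n/2}$ for $s>1$. Recall also Hardy's inequality
$$\int d(x,\cdot)^{2k-n}|\nabla^k\psi|^2\le C\|\psi\|_{H^{n/2}}^2\qquad(1\le k\le n/2).$$

Let $v(t)$ be smooth probability densities. Let $W(t)$ be smooth positive functions with $v\le KW$ and $\int W\le K$, where $K=K(t)\ge1$. Put $R=\partial_tv+\frac12P\log W+\frac n2Q_0-av$. Then
$$\partial_t(u-v)=-\frac12P\log\frac uW+a(u-v)-R,\tag{2.2}$$
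and therefore
$$\frac d{dt}\|u-v\|^2+\int(u-v)\log\frac uW\le C\|u-v\|^2+2\|R\|\,\|u-v\|.\tag{2.3}$$
By Jensen's inequality, $\int u\log(W/u)$ and $\int v\log(u/W)$ are at most $\log K$. We allow $v$ to have finitely many jumps, whose norms add up to $\Sigma(t)$ on $[0,t]$. Gronwall's inequality gives
$$\|u-v\|(t)\le Ce^{Ct}\Big(\|u-v\|(0)+\Sigma(t)+\int_0^t\|R\|+\Big(\int_0^t\log K\Big)^{1/2}\Big).\tag{2.4}$$
In the same way, two solutions with constant $f$ satisfy
$$\|u-\tilde u\|(t)\le e^{at}\|u-\tilde u\|(0).\tag{2.5}$$

The following lemma localizes the integral estimates of [2].

**Lemma 2.1.** *Let $u$ be a solution on a bounded open interval $I$. Let $W\ge1$ be smooth and independent of $t$, and put $z=\log(u/W)$. Suppose that $\int W\le K$, that $\|\log W\|_{C^{n/2}(\Omega)}\le K$ on an open set $\Omega$, and that*
$$\int(u+1)|z|+\Big|\int z\,P\log W\Big|\le K(1+[z])\qquad\text{on }I.\tag{2.6}$$
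*Then $w$ and all its spatial derivatives are bounded on each compact subset of $\Omega\times I$. The bounds depend on $u$ and $W$ only through $K$.*

*Proof.* We shrink $I$ several times. The function $H=\int uz$ satisfies $H\ge-\log K$ and $|H|\le K(1+[z])$. By (2.1) and (2.6), $H'\le-\frac14[z]^2+C$. Hence $H'\le-cH^2+C$, so $H\le C$ and $\int_I[z]^2\le C$.

Put $D=Q-\kappa f/\overline f$ and $y=\int uD^2$. The functional
$$E_f=\frac n2\int wPw+n\int Q_0w-\kappa\log\int fu$$
has derivative $-\frac n2y$. Up to a constant depending on $W$, it equals $\frac1{2n}[z]^2+O(1+[z])$. It follows that $\|z\|_{H^{n/2}}\le C$ and $\int_Iy\le C$.

Let $\zeta$ be a cutoff function in a coordinate ball in $\Omega$. Put $\phi=\zeta^{2n}D$ and $Y=\int u\phi^2$. The evolution equation for $D$ [2, Section 2] gives
$$Y'\le-\int\zeta^{4n}D\,PD+Cy^{1/2}\Big(\int u\phi^4\Big)^{1/2}+Cy.$$
By Gårding's inequality and interpolation, the first term is at most $-c\|\phi\|_{H^{n/2}}^2+C\|D\|^2_{L^1(\operatorname{supp}\zeta)}$. By Trudinger's inequality, $u$ and $u^{-1}$ are locally bounded in every $L^s$, $s<\infty$. In particular $\|D\|_{L^1(\operatorname{supp}\zeta)}^2\le Cy$.

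We claim that $\int u\phi^4\le C\|\phi\|^2_{H^{n/2}}Y$. Cut off $w$ outside the ball, work in $\mathbf R^n$, and normalize $\|\phi\|_{H^{n/2}}=1$. Trudinger's inequality on cubes shows that $u\,dx$ is doubling and that the mean oscillation of $\phi$ in $L^4(u\,dx)$ is bounded on every cube. Consider the maximal dyadic cubes on which the $u$-mean of $\phi^2$ exceeds $1$. On each of them the $u$-mean of $\phi^4$ is at most $C$, and outside them $|\phi|\le1$. This proves the claim.

Thus $Y'\le Cy(Y+1)$. Since $Y\le y$, we obtain $Y\le C$. So $Pw$ is locally bounded in $L^{3/2}$, hence $w$ in a Hölder space, hence $\partial_tw$ in $L^2$. Therefore $w$ is uniformly Hölder continuous in space and time. So is $\overline f$, because $|\overline f'|\le Cy^{1/2}$. Interior Schauder estimates complete the proof. ∎

If $\|u\|\le C$ on $I$, the lemma applies with $W=1$ and $\Omega=M$. Indeed, $\int(u+1)|\log u|\le C+C\int(u-1)\log u\le C+C[\log u]$.

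## 3. A tree adapted to a measure

Fix $r_0<1$ much smaller than the injectivity radius, and put $r_j=2^{-j}r_0$. Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,4]$ and $\chi=0$ on $[5,\infty)$.

Let $\nu$ be a measure of mass at most $2$, and let $J$ be a large integer. We construct a variant of M. Christ's dyadic cubes [4] in which heavy cubes have priority. No constant below depends on $\nu$ or $J$.

Let $X_J$ be a maximal $r_J$-separated set. Partition $M$ into Borel cells, one inside $B(x,r_J)$ for each $x\in X_J$. Given $X_j$, go through its points in order of decreasing $\nu$-mass of their cells. Keep a point if its distance from all points already kept is at least $r_{j-1}$. Otherwise attach it to a point already kept at distance less than $r_{j-1}$. The kept points form $X_{j-1}$, and each is attached to itself. The new cell of a kept point is the union of the cells attached to it.

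A *node* is a pair $p=(x_p,j_p)$ with $0\le j_p\le J$ and $x_p\in X_{j_p}$. We call $j_p$ its level and write $r_p=r_{j_p}$. Attachment defines the parent $\hat p$, which we picture above $p$. We write $q\le p$ if $q$ is $p$ or a descendant of $p$. In that case $d(x_q,x_p)\le2r_p$. The cell of $p$ lies in $B(x_p,2r_p)$, and we denote its mass by $\nu_p$.

A *column* consists of all nodes with a given center. A *subtree* is a set of nodes closed under taking parents. A node $p$ of a subtree $A$ is *$K$-crowded* if another node of $A$ of the same level has its center within $Kr_p$ of $x_p$. We need two counting facts.

**(3.1)** *The subtree $\{\nu_p\ge s\}$ meets at most $2/s$ columns.*

Indeed, the child with the same center is the heaviest child. So the lowest node of this subtree in a column has no child in the subtree. These lowest nodes therefore have disjoint cells.

**(3.2)** *A subtree which meets $N$ columns has at most $C(K)N$ $K$-crowded nodes.*

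Indeed, by separation one of the two columns involved has its top at most $\log_2K+2$ levels above the crowded node. Each top arises in this way from at most $C(K)$ nodes.

Let $\delta_p$ be the maximum of $\min\{\nu_p,\nu_q\}$ over the nodes $q\ne p$ of the same level with $d(x_p,x_q)\le20r_p$. Put $\delta_p=0$ if there are none. By (3.1) and (3.2),
$$\#\{p:\delta_p\ge s\}\le C/s,\qquad\sum_p\delta_p^2\le C.\tag{3.3}$$

Choose smooth probability densities $\theta_p\le Cr_p^{-n}$ supported in $\{r_p/2\le d(x_p,\cdot)\le r_p\}$. Put $e_p=\theta_p-\theta_{\hat p}$, where $\theta_{\hat p}$ means $1$ at level $0$. Poincaré's inequality on annuli and Hardy's inequality give, for every column $\mathcal C$,
$$\sum_{p\in\mathcal C}\Big|\int e_p\psi\Big|^2\le C\|\psi\|^2_{H^{n/2}}.\tag{3.4}$$

Next, let $\zeta_p$ have integral zero, have support in $\overline B(x_p,10r_p)$, and satisfy $|\zeta_p|\le Cr_p^{-n}$. These balls have bounded overlap on each level. Since $H^{n/2}\subset W^{1/2,2n}$,
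$$\sum_p\Big|\int\zeta_p\psi\Big|^{2n}\le C\iint\frac{|\psi(x)-\psi(y)|^{2n}}{d(x,y)^{2n}}\le C\|\psi\|_{H^{n/2}}^{2n}.$$
Thus, for any set $B$ of $N$ nodes,
$$\sum_{p\in B}\Big|\int\zeta_p\psi\Big|\le CN^{1-\gamma}\|\psi\|_{H^{n/2}}.\tag{3.5}$$
This applies to $e_p$, since there are only boundedly many nodes of level $0$.

## 4. A metric with cusps along a subtree

**Lemma 4.1.** *Let $A$ be a subtree which meets at most $N$ columns. Let $\sigma:A\to[1,\infty)$ change by at most $1$ between consecutive nodes of a column, and suppose that $\sum_A\sigma_p^{-2}\le N'$, where $N'\ge N\ge1$. Then there is a smooth function $W\ge1$ with $\int W\le CN'$ such that*
$$W\ge c\,\min\{\sigma_p,1+j_p\}^{-2}\,r_p^{-n}\quad\text{on }B(x_p,4r_p),\ p\in A,\tag{4.1}$$
$$\Big\|\frac12P\log W-b\sum_{p\in A}e_p\Big\|\le CN^{1-\gamma}+C\sqrt{N'}.\tag{4.2}$$

*Proof.* Mark the highest and the lowest node of $A$ in each column, and mark all $20$-crowded nodes. By (3.2) there are at most $CN$ marks. Let $k_p$ be the distance from $p$ to the nearest mark in its column. Replace $\sigma_p$ by $\min\{\sigma_p,1+k_p\}$. Then $\sum\sigma_p^{-2}\le CN'$.

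We now have $|\sigma_p-\sigma_{\hat p}|\le1$ also when $p$ is the top of a column. Indeed, $p$ is marked, and either $\hat p$ is lowest in its column or its child in that column is crowded.

Define
$$W=1+\sum_{p\in A}\sigma_p^{-2}\int_{r_p}^{2r_p}\chi\Big(\frac{d(x_p,\cdot)}r\Big)\frac{dr}{r^{n+1}},\qquad H=n\sum_{p\in A}\int_{r_p}^{2r_p}\chi\Big(\frac{d(x_p,\cdot)}r\Big)\frac{dr}r.\tag{4.3}$$
The bound for $\int W$ and (4.1) are immediate.

*In the first step* we show that $[\log W-H]^2\le CN'$. Fix $x\in M$. Let $p\in A$ have the largest level $j$ among the nodes with $d(x,x_p)\le10r_p$. If there is no such node, then $\log W-H$ vanishes near $x$. It suffices to prove
$$|\nabla^{n/2}(\log W-H)|(x)\le C\sigma_p^{-1}r_p^{-n/2}.\tag{4.4}$$

We have $W(x)\ge c\sigma_p^{-2}r_p^{-n}$. This is trivial for $j<3$, and otherwise follows from the term of the ancestor of level $j-3$. Also $|\nabla^kW|\le Cr_p^{-n-k}$ and $|\nabla^kH|\le Cr_p^{-k}$ at $x$ for $k\ge1$. This proves (4.4) if $\sigma_p\le10$.

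Suppose that $\sigma_p>10$, and put $\rho=d(x_p,\cdot)$. The nodes $p_l=(x_p,l)$ with $|l-j|<k_p$ lie in $A$ and are not crowded. Hence $5r_j<\rho(x)\le10r_j$. Moreover, on the levels $j-k_p<l\le j$, only $p_l$ contributes to (4.3) near $x$. With $r'=r_{j-k_p}$ we have, near $x$,
$$\int_{r_j}^{r'}\chi(\rho/r)\frac{dr}r=-\log\rho+\text{const},\qquad\int_{r_j}^{r'}\chi(\rho/r)\frac{dr}{r^{n+1}}=c_n\rho^{-n}-\frac1n\,r'^{-n}.$$
The Lipschitz property of $\sigma$ gives $|\sigma_p^2/\sigma_{p_l}^2-1|\le C(1+j-l)^3/\sigma_p$. The levels $l\le j-k_p$ and the constant $1$ contribute $O(r'^{-n-k})$ to $\nabla^kW$. Therefore $W=c_n\sigma_p^{-2}\rho^{-n}(1+Z)$, where $1+Z\ge c$ and
$$r_j^k|\nabla^kZ|\le C\sigma_p^{-1}+C\sigma_p^2\,2^{-nk_p}\le C\sigma_p^{-1}.$$
Similarly, $r_j^k|\nabla^k(H+n\log\rho)|\le C2^{-k_p}$ for $k\ge1$. This proves (4.4).

*In the second step* we compute $PH$. Consider a column whose lowest and highest nodes in $A$ are $p$ and $q$. It contributes $\theta_p-\theta_q+e_q$ to $\sum_Ae_p$. In normal coordinates $y$ at its center, it contributes
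$$n\big(\varphi(y/r_p)-\varphi(y/2r_q)\big)+\text{const},\qquad\varphi(y)=\int_1^\infty\big(\chi(|y|/r)-1\big)\frac{dr}r,$$
to $H$. The function $\varphi$ is smooth and equals $-\log|y|+\text{const}$ for $|y|\ge5$. So $(-\Delta)^{n/2}\varphi$ is supported in $|y|\le5$ and has integral $\Lambda/2$.

The operator $P$ annihilates constants, and its leading coefficients are Euclidean up to $O(|y|)$. Hence the column contributes
$$b(\vartheta_p-\vartheta'_q)+O\big(|y|^{1-n}1_{|y|\le10r_q}\big)$$
to $\frac12PH$, where $\vartheta_p-\theta_p$ and $\vartheta_q'-\theta_q$ are functions of the type in (3.5). The sum of these functions and of the $e_q$, over all columns, has norm at most $CN^{1-\gamma}$.

The remainder has norm at most $Cr_q^{1/2}$ in $L^{2n/(2n-1)}$. At most $C2^{nj}$ columns have their top at level $j$. So the remainders add up to at most
$$C\sum_j2^{-j/2}\min\{2^{nj},N\}\le CN^{1-\gamma}.$$
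This proves (4.2). ∎

## 5. Boundedness of $u-v$ in $H^{-n/2}$ for $0\le t\le T$

Let $u$ be a smooth solution. Build the tree from a measure $\nu\ge u(0)\,dV_0$, with equality unless we say otherwise. Let $F:\mathbf R\to[b,2b]$ be a Lipschitz function with $F=b$ on $(-\infty,\frac12]$. Constants may depend on $T$ and $F$, but not on $u$.

We define numbers $v_p(t)\ge0$, and put
$$m_p=\sum_{q\le p}v_q,\qquad v_*=1-\sum_pv_p,\qquad v=v_*+\sum_pv_p\theta_p=1+\sum_pm_pe_p.$$
Initially, $m_p$ is the integral of $u(0)$ over the cell of $p$. As $J\to\infty$, $v(0)$ stays bounded and converges weakly to $u(0)$. So $\varepsilon_0=\|u(0)-v(0)\|$ is as small as we wish.

The *active* nodes form the subtree $A(t)=\{m_p(t)>0\}$. Inactive nodes stay inactive, and active nodes evolve by
$$\dot m_p=\sum_{q\le p}a_qv_q-F(m_p),\qquad a_q=\int a\theta_q.\tag{5.1}$$
There are three cases.

- If $p$ has no active child, then $v_p=m_p$.
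- If $p$ has one active child, then $|\dot v_p|\le C|v_p|$.
- If $p$ has several active children, then $\dot v_p\ge a_pv_p$.

So all $v_p$ remain nonnegative. The estimates below hold as long as $v_*\ge0$.

We interrupt (5.1) at the dyadic times $s\in2^{\mathbf Z}$ with $s\ge s_0$, where $s_0$ is dyadic and $1/s_0$ exceeds the number of nodes. At such a time, divide the active part of each column, from the top down, into blocks. Each block $I$ is as long as possible subject to
$$|I|\,v(I)\le s^{3/2},\qquad v(I)=\sum_{p\in I}v_p.$$
If even a single node violates this condition, it forms a block by itself. Then replace the $v_p$ in each block by their average. Let $\epsilon_p(t)$ be the sum of the absolute values of the jumps of $m_p$ up to time $t$.

Averaging changes $m_p$ only if $p$ lies in a block $I$ with $|I|>1$, and then by at most $v(I)$. It does not change $m_p$ at the top of a column. Thus $\epsilon_p(t)\le Ct^{3/2}$. Since $\dot m_p\le Cm_p-b$, it follows that
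$$m_p(0)\ge ct\qquad\text{for }p\in A(t).\tag{5.2}$$
This holds first for small $t$, and then for all $t\le T$ because $A(t)$ decreases. By (3.1), $A(t)$ meets at most $C/t$ columns.

The squares of the jumps at time $s$ in a column $\mathcal C$ add up to at most $s^{3/2}v(\mathcal C)$. The Cauchy–Schwarz inequality and summation over $s$ give
$$\sum_{\mathcal C}\Big(\sum_{p\in\mathcal C}\epsilon_p(t)^2\Big)^{1/2}\le Ct^{1/4}.\tag{5.3}$$
By (3.4), the same computation gives $\Sigma(t)\le Ct^{1/4}$ for the jumps of $v$.

We now choose $\sigma$ for $s\le t<2s$. If a block $I$ is followed by $I'$, then $(|I|+1)(v(I)+v(I'))>s^{3/2}$. Hence $\sum_I|I|^{-1}\le Cs^{-3/2}$. Add to the list of blocks, as singletons, the nodes which have an active child in another column at time $s$. There are at most $C/s$ of them. Put
$$\sigma_p=\min_I\big(|I|+\operatorname{dist}(p,I)\big),$$
where $I$ runs over the blocks in the column of $p$. Then
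$$\sum_p\sigma_p^{-2}\le3\sum_I|I|^{-1}\le Ct^{-3/2},\qquad v_p(t)\le C\sigma_p^{-2}.$$
The last inequality holds at time $s$. It persists because $\dot v_p\le Cv_p$ except at the added singletons, where $\sigma_p=1$. For $t<s_0$ we take $\sigma=1$.

Lemma 4.1 provides functions $W(t)$ with
$$v\le CW,\qquad\int W\le Ct^{-3/2},\qquad\Big\|\frac12P\log W-b\sum_{A(t)}e_p\Big\|\le Ct^{\gamma-1}.\tag{5.4}$$

Let $L(t)$ be the number of nodes with $F(m_p)\ne b$. The tops of their columns have $m_p(t)>\frac12$, hence $m_p(0)\ge c$. So these nodes lie in boundedly many columns. Moreover, $(a-a_q)\theta_q$ is bounded in $L^{n/(n-1)}$. By (3.4) and (5.1),
$$\partial_tv=\sum_qa_qv_q(\theta_q-1)-\sum_{A(t)}F(m_p)e_p=av-b\sum_{A(t)}e_p+O(1+\sqrt L)\tag{5.5}$$
in $H^{-n/2}$. Inserting (5.4) and (5.5) into (2.4), we obtain the main estimate
$$\|u(t)-v(t)\|\le C\varepsilon_0+Ct^\gamma+C\int_0^t\sqrt L.\tag{5.6}$$

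We sometimes omit all averaging after a fixed dyadic time $h$. The choice of $\sigma$ made at time $h$ then serves on all of $[h,T]$. The estimates of this section remain true there, with constants depending on $h$.

We next translate (5.6) into a statement about balls. For $x\in M$ and $j\ge0$, put
$$\chi_j=\chi\big(d(x,\cdot)/r_j\big),\qquad V_j(u,x)=\int\chi_ju,\qquad\widehat V_j(t,x)=\sum_{p\in\mathcal N_j}m_p(t).$$
Here $\mathcal N_j$ is the set of nodes of level $j$ with $d(x,x_p)\le7r_j$.

For a node $q$, let $r=\max\{d(x,x_q),r_q\}$. If $r_j\ge r$, then $\int\chi_j\theta_q=1$ and $v_q$ is counted in $\widehat V_j$. If $r_j\le r/20$, then $\int\chi_j\theta_q\le C(r_j/r)^n$ and $v_q$ is not counted. Thus $\sum_j|V_j(v,x)-\widehat V_j|\le C$. Since $\|\sum c_j\chi_j\|_{H^{n/2}}\le C\|c\|_{\ell^2}$, we conclude that
$$\big\|V_j(u(t),x)-\widehat V_j(t,x)\big\|_{\ell^2}\le C+C\|u(t)-v(t)\|.\tag{5.7}$$

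Finally, suppose that $f$ is constant and $F(1)\ge a$. While some node is active,
$$\dot v_*\ge F(1)-a-C|v_*|.$$
So $v_*\ge0$ on $[0,T]$, and $v_*\ge ct$ if $F(1)>a$. Let $\Phi^F_t$ be the flow of $\dot y=ay-F(y)$, stopped at $0$. It is Lipschitz in $y$, so
$$|m_p(t)-\Phi_t^F(m_p(0))|\le C\epsilon_p(t).\tag{5.8}$$
All nodes of $\mathcal N_j$ except the heaviest satisfy $m_p(0)\le\delta_p$. By (3.3), (5.3), (5.7) and (5.8),
$$\big\|V_j(u(t),x)-\Phi_t^F\big(V_j(u(0),x)\big)\big\|_{\ell^2}\le C+C\int_0^t\sqrt L.\tag{5.9}$$

## 6. Bounds independent of the initial metric

We prove Theorem 1.2. Suppose first that $\kappa<\Lambda/2$. Take $F=b$, so that $L=0$.

If $f$ is constant, then $\Phi_t^F=0$ on $[0,1]$ at $t=T_0(1)$. By (3.4), (5.3), (5.6) and (5.8), $\|u(T_0(1))\|\le C$. Applying this to the time translates of $u$, we obtain $\|u(t)\|\le C$ for all $t\ge T_0(1)$. Lemma 2.1 gives the assertion.

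For general $f$, fix $0<\beta<b-\frac n2\max\{\kappa,0\}$. If $\kappa\ge0$, then
$$\sum_{q\le p}a_qv_q\le\int av\le\frac n2\kappa+C\|u-v\|.$$
If $\kappa<0$, the left-hand side is nonpositive. By (5.6), for every sufficiently small $t_0$, independent of $u$, the active nodes satisfy $\dot m_p\le-\beta$ on $[0,t_0]$ as long as $v_*\ge0$. This inequality makes $v_*$ increase, so it holds on all of $[0,t_0]$. By (5.3) and (5.7),
$$V_j(u(t_0),x)\le\big(V_j(u(0),x)-\beta t_0\big)_++c_j,\qquad\|c_j\|_{\ell^2}\le C.$$

We iterate this $l=\lceil1/(\beta t_0)\rceil$ times and obtain $\sum_jV_j(u(lt_0),x)^2\le C$. Since $V_j$ is nonincreasing in $j$, it follows that $V_j(u(lt_0),x)\le Cj^{-1/2}$ for all $x$. Start the construction once more at time $lt_0$. By (5.2), the nodes which are active a time $t_0$ later have bounded level. Hence $\|u((l+1)t_0)\|\le C$. Since $(l+1)t_0\le1/\beta+2t_0$, we conclude as before.

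It remains to prove the negative statements. Let $x$ be a maximum point of $f$. Choose a tree with $x\in X_J$ and $\nu=\delta_x$. Let $A$ be the column at $x$, and let $\theta$ be the density of its lowest node. Lemma 4.1, with $\sigma_p=1+J-j_p$, gives a function $W\ge c(1+\theta)$ with
$$\int W\le C,\qquad\Big\|\frac12P\log W-b(\theta-1)\Big\|\le C.$$
For $m_0\in[0,1)$, let $u$ be the solution with $u(0)=m_0\theta+1-m_0$. Solve $\dot m=a(x,t)m-b$ with $m(0)=m_0$, and put $v=m\theta+1-m$. If $0\le m\le1$ on $[0,T]$, then (2.4) gives $\|u(T)-v(T)\|\le C$. Since $\|\theta\|\to\infty$ as $J\to\infty$, it suffices to choose $m_0$ so that in addition $m(T)\ge c>0$.

If $f$ is constant, $\kappa<\Lambda/2$ and $T<T_0(1)$, any fixed $m_0$ close to $1$ will do.

If $\kappa\ge\Lambda/2$, then $a(x,t)\ge b$. So $m(T)>\frac12$ for $m_0$ close to $1$, while $m(T)<0$ for $m_0=0$. By continuous dependence, $m(T)=\frac12$ for some $m_0$. The conditions $m\le0$ and $m\ge1$ are preserved in time, so this solution stays in $(0,1)$. This proves Theorem 1.2.

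## 7. Weak limits of solutions

From now on $f$ is constant. Let $\Phi_t$ be the flow of $\dot y=ay-b$, stopped at $0$. Let $\mu\in\mathcal P(M)$ have largest atom of mass $m$, and let $u^k$ be smooth solutions with $u^k(0)\to\mu$ weakly. We always choose the trees so that $\varepsilon_0\to0$.

If $a<b$, put $T_1=\infty$ and $F=b$. If $a\ge b$, let $T_1\in[0,\infty]$ be the first time at which $\Phi_t(m)=1$. In both cases fix $0<T<T_1$; the case $T_1=0$ is treated in Section 9. If $a\ge b$, choose $m'>m$ and $m_1\in(\frac12,1)$ with $\Phi_t(m')<m_1$ on $[0,T]$. Then choose $F$ with $F=b$ on $[0,m_1]$ and $F(1)=2b$.

In both cases $F(1)>a$. Also $L\le C$ for large $k$. Indeed, in the second case $m_p(0)\le m'$ beyond a fixed level, and we can apply (5.3) and (5.8). Therefore
$$\|u^k(t)-v^k(t)\|\le Ct^\gamma+o(1).\tag{7.1}$$

For smooth $\psi$ we have $|\int e_p\psi|\le Cr_p\|\psi\|_{C^1}$. Moreover, $|m_p(t)-m_p(0)|\le C\min\{t,\nu_p\}+C\epsilon_p$. Since $\sum_j2^{-j}\min\{2^{nj}t,1\}\le Ct^{1/n}$, we obtain
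$$\Big|\int\psi\,(u^k(t)-u^k(0))\Big|\le C(\psi)\,t^\gamma+o(1).$$
This estimate can be restarted at any time in $[0,T]$, for a fixed short duration. For $a\ge b$ this uses (5.9), which shows that balls of a fixed small radius keep their mass below a constant less than $m_1$.

Consequently a subsequence converges weakly, uniformly on $[0,T]$, to a continuous path $\mu_t$. We call it a *limit from $\mu$*. Letting $k\to\infty$ and then $j\to\infty$ in (5.9), we find
$$\mu_t(\{x\})=\Phi_t(\mu(\{x\}))\qquad\text{for all }x.\tag{7.2}$$
In particular, $\mu_t$ has finitely many atoms for $t>0$.

We claim that any two limits from $\mu$ satisfy
$$\|\mu_t-\tilde\mu_t\|\le Ct^\gamma.\tag{7.3}$$
Use for both sequences the tree of $\nu=u^k(0)+\tilde u^k(0)$. The function $\Psi(y)=\Phi_t^F(y)-y$ satisfies $|\Psi(y)-\Psi(y')|\le C\min\{t,|y-y'|\}$. Let $\psi$ be smooth with $\|\psi\|_{H^{n/2}}\le1$. Since $u^k(0)-\tilde u^k(0)\to0$ weakly, (7.1), (5.8), (5.3) and (3.4) give
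$$\Big|\int\psi\,(u^k-\tilde u^k)(t)\Big|\le Ct^\gamma+o(1)+C\sum_p\min\{t,|m_p(0)-\tilde m_p(0)|\}\Big|\int e_p\psi\Big|.$$

The levels greater than $j_0$ contribute at most $C2^{-j_0}\|\psi\|_{C^1}$. On the other levels, testing $u^k(0)-\tilde u^k(0)$ with $\chi(d(x_p,\cdot)/r_p)$ gives $|m_p(0)-\tilde m_p(0)|\le C\delta_p+o(1)$. By (3.3) and (3.5),
$$\sum_p\min\{t,\delta_p\}\Big|\int e_p\psi\Big|=\int_0^t\sum_{\delta_p>s}\Big|\int e_p\psi\Big|\,ds\le Ct^\gamma.$$
Letting $k\to\infty$ and then $j_0\to\infty$ proves (7.3).

## 8. Uniqueness of the limit

We show that any two limits from $\mu$ agree. We cannot yet use (2.5), because the approximating solutions may be far apart in $H^{-n/2}$ inside the atoms. We therefore cut the atoms out.

Assume at first that $\mu$ has finitely many atoms $x_i$, and that none of them disappears during $[0,T]$. Fix a dyadic time $h<T$. Give each sequence its own trees, and omit averaging after time $h$. Constants may depend on $h$. Steps 1 and 2 apply to both sequences.

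*Step 1: the trees near an atom.* Pass to a subsequence along which, on each level, the combinatorics of the tree, of $A(h)$ and of $A(T)$ stabilize, and the centers converge. The limit of $A(h)$ meets finitely many columns. Beyond some level it therefore consists of infinite columns with distinct centers.

By (5.2), each of these centers is an atom. By (5.7) and (5.9), each atom is the center of an infinite column in the limit of $A(T)$. This has two consequences for large $k$.

- The functions $v^k(h)$ are uniformly bounded on each compact set which contains no atom.
- On any fixed range of sufficiently large levels, the active nodes near $x_i$ form a single column during $[h,T]$. On this column $v_p(t)\ge cv_p(h)$.

Put $z=\log(u^k/W)$ and $Z=\int_h^Tz\,dt$. We have $\int u^kz_-\le\int W\le C$ and $\int v^kz_+\le C$. So (2.3) gives $\int_h^T\int v^k|z|\le C$. Integrating (2.2) gives $[Z]\le C$. Since $v^k\ge v_*\ge c$, it follows that $\|Z\|_{H^{n/2}}\le C$.

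Fix an atom $x_i$, and put $\rho=d(x_i,\cdot)$. The measures
$$\Big(\int_h^Tv^k|z|\,dt+\rho^{2-n}|\nabla Z|^2\Big)dV_0\tag{8.1}$$
have bounded mass, and we may assume that they converge weakly. The limit measure gives arbitrarily small mass to sufficiently small punctured balls about $x_i$.

*Step 2: the choice of an annulus.* Write $V_j=V_j(\mu,x_i)$, and let $K$ be a large constant. For a large integer $S$, let $\ell$ be the largest integer not exceeding $S/4$ with
$$V_S-V_{S+9\ell}\le K\ell^{-1/2}.$$
There are arbitrarily large $S$ with $\ell\ge\sqrt S$. Otherwise, summing over consecutive intervals would give $V_j\to-\infty$. We use only such $S$. The symbol $o(\cdot)$ now refers to letting first $k\to\infty$ and then $S\to\infty$. Put
$$\Omega(s,s')=\{r_{S+s'\ell}\le\rho\le r_{S+s\ell}\}.$$

Among any $\ell$ consecutive levels there is one where the errors in (5.7) and (5.9) are at most $C\ell^{-1/2}$. Choosing such levels in $[S,S+\ell]$ and $[S+8\ell,S+9\ell]$, we obtain
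$$\int_{\Omega(2,7)}u^k(t)\le C\ell^{-1/2}\qquad(h\le t\le T).\tag{8.2}$$
We claim that $\lambda=\log(\rho^nu^k)$ satisfies
$$\int_h^T\int_{\Omega(3,6)}\rho^{-n}|\lambda|=o(\ell^{3/2}).\tag{8.3}$$

By Poincaré's inequality, the means of $Z$ on two dyadic annuli $l$ levels apart differ by at most $C\sqrt l\,(\int\rho^{2-n}|\nabla Z|^2)^{1/2}$. The integral is taken over the annulus which they span. By (8.1), these means vary by $o(\sqrt\ell)$ across $\Omega(-2,12)$. We show that one of them is $o(\sqrt\ell)$.

If $\ell=\lfloor S/4\rfloor$, compare with the mean at a fixed level $j_1$, and afterwards let $j_1\to\infty$.

Otherwise, the maximality of $\ell$ gives $V_S-V_{S+10\ell}\ge K(2\ell)^{-1/2}$. Choose levels with small errors in $[S-\ell,S]$ and $[S+10\ell,S+11\ell]$. If $K$ is large, we obtain $\sum v_p(h)\ge\ell^{-1/2}$, where the sum runs over the column of Step 1 between these levels. On the other hand, Step 1 and (8.1) give
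$$\sum v_p(h)\Big|\int\theta_pZ\Big|\le C\int_h^T\int_{\Omega(-2,12)}v^k|z|=o(1).$$
Hence $\int\theta_pZ=o(\sqrt\ell)$ for one of these nodes.

In both cases $\int_{\Omega(3,6)}\rho^{-n}|Z|=o(\ell^{3/2})$. By (4.1), $\lambda\ge z-C\log S$ on $\Omega(3,6)$. Also $\int\rho^{-n}\lambda_+\le\int u^k=1$. Since $|\lambda|=2\lambda_+-\lambda$ and $\ell\ge\sqrt S$, this proves (8.3).

*Step 3: a localized norm.* Make these choices at every atom, and put
$$\omega_i=\chi\Big(9-\frac{\log_2(r_0/\rho)-S}\ell\Big),\qquad\omega=1-\sum_i\omega_i.$$
The function $\omega_i$ equals $1$ near $x_i$, and its gradient is supported in $\Omega(4,5)$. We have
$$|\nabla^l\omega_i|\le C\ell^{-1}\rho^{-l}\ \ (l\ge1),\qquad\|\omega_i\|_{H^{n/2}}\le C\ell^{-1/2},\qquad|P\omega_i|\le C\ell^{-2}\rho^{-n}.$$
The last estimate uses $P\log\rho=O(\rho^{1-n})$.

Let $\theta_i$ be a density as in Section 3, with center $x_i$ and level $S+6\ell$. Define an operator $\mathcal T$ and its adjoint by
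$$\mathcal T\xi=\omega\xi+\sum_i\theta_i\int\omega_i\xi,\qquad\mathcal T^*\psi=\psi-\sum_i\omega_i(\psi-\psi_i),\qquad\psi_i=\int\theta_i\psi.$$
On each dyadic annulus in $\Omega(4,5)$, the mean of $|\psi-\psi_i|^2$ is at most $C\ell\|\psi\|^2_{H^{n/2}}$. Together with Hardy's inequality, this gives $[\mathcal T^*\psi]\le C_0\|\psi\|_{H^{n/2}}$. Hence $\|\mathcal T\xi\|\le C_0\|\xi\|$ whenever $\int\xi=0$. Here and below, $C_0$ denotes constants independent of $h$ and $S$.

Put $\xi=u^k-\tilde u^k$ and $U=u^k+\tilde u^k$. By Step 1, $\mathcal T(v^k-\tilde v^k)(h)$ is bounded in $L^\infty$ for fixed $S$, hence precompact in $H^{-n/2}$. Therefore (7.1) and (7.3) give
$$\limsup_{k\to\infty}\|\mathcal T\xi(h)\|\le C_0h^\gamma.\tag{8.4}$$

Let $\psi=G\mathcal T\xi$. Then $P\mathcal T^*\psi=\omega^2\xi+\mathcal E$, where $\mathcal E$ is supported in the annuli $\Omega(4,5)$. Since $\xi\log(u^k/\tilde u^k)\ge0$,
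$$\frac d{dt}\|\mathcal T\xi\|^2\le2a\|\mathcal T\xi\|^2+\int(|\lambda|+|\tilde\lambda|)\,|\mathcal E|.\tag{8.5}$$
We write the remaining estimates for one atom; they are to be summed over the atoms. By the Leibniz rule,
$$|\mathcal E|\le C\ell^{-1}\rho^{-n}\Big(\sum_{l=1}^{n-1}\rho^l|\nabla^l\psi|+\ell^{-1}|\psi-\psi_i|\Big).$$

By (7.3), $|\int\omega_i\xi|\le C\ell^{-1/2}$ for large $k$. With (8.2), this shows that $|\mathcal T\xi|$ has mass at most $C\ell^{-1/2}$ in $\Omega(2,7)$. It vanishes in the ball enclosed by this annulus.

Let $x\in\Omega(4,5)$. The part of $\mathcal T\xi$ outside the annulus contributes $O(2^{-2\ell})$ to the bracket above. For $y$ in the annulus,
$$|G(x,y)-G\theta_i(y)|\le C\ell+C\log_+\big(\rho(x)/d(x,y)\big).$$
Using also the bounds for $\nabla^lG$, we arrive at
$$|\mathcal E(x)|\le C\ell^{-1}\rho^{-n}\Big(\ell^{-1/2}+\int_{d(x,y)\le\rho/2}\Big(\frac\rho{d(x,y)}\Big)^{n-1}U(y)\Big),\qquad\rho=\rho(x).\tag{8.6}$$

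*Step 4: absorbing the singular integral.* For $S+4\ell\le j\le S+5\ell$, let $\zeta_j$ be a standard cutoff function which equals $1$ on $\{r_j/4\le\rho\le4r_j\}$ and is supported in $\{r_j/8\le\rho\le8r_j\}$. Put
$$K_j(x,y)=\zeta_j(x)^n\zeta_j(y)^n\Big(\frac{d(x,y)}{r_j}\Big)^{1/2},\qquad\mathcal Q=\frac1\ell\sum_j\iint K_j(x,y)\,U(x)\,U(y).$$
Then $0\le\mathcal Q\le C/\ell$.

In $\mathbf R^n$ we have $(-\Delta)^{n/2}|x|^{1/2}=-c|x|^{1/2-n}$ with $c>0$. The terms in which $l\ge1$ derivatives fall on $\zeta_j^n$ are controlled by Young's inequality,
$$\zeta_j^{n-l}(d/r_j)^l\le\varepsilon\zeta_j^n+C(\varepsilon)(d/r_j)^n.$$
It follows that $P_xK_j=-A_j+B_j$, where both kernels are supported in $(\operatorname{supp}\zeta_j)^2$ and $|B_j|\le Cr_j^{-n}$. The kernel $A_j$ is bounded above and below by positive multiples of
$$\zeta_j(x)^n\zeta_j(y)^n\,r_j^{-n}\big(r_j/d(x,y)\big)^{n-1/2}.$$
Thus (8.6) implies
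$$|\mathcal E|\le C\ell^{-3/2}\rho^{-n}+C_1\ell^{-1}\sum_jA_jU.$$
On the other hand, (2.1), (8.2) and $P\log\rho=O(\rho^{1-n})$ give
$$\frac{d\mathcal Q}{dt}\le\frac1\ell\sum_j\int(\lambda+\tilde\lambda)A_jU+C\ell^{-3/2}\int_{\Omega(3,6)}\rho^{-n}(|\lambda|+|\tilde\lambda|)+\frac C\ell.$$

Add $C_1$ times this inequality to (8.5). In the terms containing $A_j$, the negative parts of $\lambda$ and $\tilde\lambda$ cancel. For the positive parts, we have $\lambda_+^s\le C(s)\rho^nu^k$ for every $s\ge1$. So Hölder's inequality gives $\int A_j(x,y)\lambda_+(x)\,dV_0(x)\le C$. These terms therefore add up to at most $C/\ell$. We conclude that
$$\frac d{dt}\big(\|\mathcal T\xi\|^2+C_1\mathcal Q\big)\le2a\|\mathcal T\xi\|^2+C\ell^{-3/2}\int_{\Omega(3,6)}\rho^{-n}(|\lambda|+|\tilde\lambda|)+\frac C\ell.$$
By (8.3) and (8.4), $\|\mathcal T\xi(t)\|\le C_0h^\gamma+o(1)$ on $[h,T]$. For smooth test functions $\phi$, we have $\mathcal T^*\phi\to\phi$ uniformly as $S\to\infty$. Hence $\|\mu_t-\tilde\mu_t\|\le C_0h^\gamma$. Letting $h\to0$, we obtain $\mu_t=\tilde\mu_t$ on $[0,T]$.

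*Step 5: the general case.* Suppose that $\mu$ has finitely many atoms, which may now disappear. If two limits agree up to a time $t_0<T$, Steps 1 to 4 applied to $\mu_{t_0}$ show that they agree a little longer. By continuity, they agree on $[0,T]$.

Finally, let $\mu$ be arbitrary. For $s>0$, the measures $\mu_s$ and $\tilde\mu_s$ have finitely many atoms. So the limits from these measures are unique, and they can be computed from the initial data $e^{\varepsilon\Delta}\mu_s$ and $e^{\varepsilon\Delta}\tilde\mu_s$ as $\varepsilon\to0$. By (2.5) and (7.3),
$$\|\mu_t-\tilde\mu_t\|\le e^{a(t-s)}\|\mu_s-\tilde\mu_s\|\le Cs^\gamma.$$
Letting $s\to0$ proves that the limit is unique on $[0,T_1)$.

## 9. The case of a point mass

Suppose that $a\ge b$ and $u^k(0)\to\delta_x$. We claim that $u^k(t)\to\delta_x$ uniformly on bounded time intervals.

If $a=b$, take $F=b$. Then $L=0$ and $\Phi_t^F(1)=1$, so the claim follows from (5.9).

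If $a>b$, fix $b/a<m_*<m_1<1$, and note that $m_*>\frac12$. Let $F=b$ on $[0,m_1]$, and let $F$ be linear on $[m_1,1]$ with $F(1)=a$. Then $\Phi_t^F(y)\ge y$ for $m_*\le y\le1$. Put
$$\mathcal D(u,x')=\big\|(V_j(u,x')-m_*)_+\big\|_{\ell^2},\qquad\mathcal D(u)=\max_{x'\in M}\mathcal D(u,x').$$

The nodes with $m_p(0)>(m_*+m_1)/2$ form a chain. Evaluating $\mathcal D$ at the center of its lowest node shows that its length is at most $C\mathcal D(u(0))^2$. By (5.3) and (5.8), $L(t)\le C+C\mathcal D(u(0))^2$ for small $t$. So (5.9) gives
$$\mathcal D(u(t),x')\ge\mathcal D(u(0),x')-C-Ct\,\mathcal D(u(0)).$$

Let $x'_k$ maximize $\mathcal D(u^k(0),\cdot)$. Then $\mathcal D(u^k(0))\to\infty$ and $x_k'\to x$. For a fixed $t_0>0$, it follows that $\mathcal D(u^k(t),x_k')\to\infty$ uniformly on $[0,t_0]$.

Now repeat the argument from time $t_0$. The new maximum points again tend to $x$, since two disjoint balls cannot both have mass greater than $\frac12$. Hence every weak limit of $u^k(t_k)$, with $t_k$ bounded, has an atom of mass at least $m_*$ at $x$. Letting $m_*\to1$ proves the claim.

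## 10. Regularity and convergence

We complete the proof of Theorem 1.1. For $t<T_1$, let $\mu_t$ be the unique limit from $\mu$. If $T_1<\infty$, let $x$ be the largest atom and put $\mu_t=\delta_x$ for $t\ge T_1$. By (7.2), this path is continuous.

Every sequence of smooth solutions with $u^k(0)\to\mu$ converges to $\mu_t$ locally uniformly in $t\in[0,\infty)$. On $[0,T_1)$ this was shown in Sections 7 and 8. To pass $T_1$, apply Section 9 from times $s_k$ which tend to $T_1$ sufficiently slowly.

Smooth positive densities are dense in $\mathcal P(M)$. A diagonal argument therefore shows that $(t,\mu)\mapsto\mu_t$ is continuous, that it is the only continuous extension, and that it has the semigroup property. Assertion (i) follows from (7.2).

We prove (ii). By the semigroup property, we may assume that $\mu$ has finitely many atoms $x_i$ and that none disappears during $[0,T]$, where $T<T_1$. We are free to choose the approximation, and we take $u(0)=e^{\varepsilon^2\Delta}\mu$. Omit averaging after a small dyadic time $h$. The constants below do not depend on $\varepsilon$.

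We claim that $A(h)\setminus A(T)$ has boundedly many nodes. By (5.2) and the Gaussian bounds for the heat kernel, every $p\in A(h)$ has $r_p\ge c\varepsilon$. Beyond a fixed level, $x_p$ also lies within $Cr_p$ of an atom. So $A(h)$ has boundedly many nodes on each level.

For every $\delta>0$ we have $V_j(u(0),x_i)\ge\mu(\{x_i\})-\delta$ whenever $r_j\ge C(\delta)\varepsilon$. By (5.7) and (5.9), $A(T)$ has a node within $7r_j$ of $x_i$ on all but boundedly many of these levels. Thus, apart from boundedly many exceptions, the nodes of $A(h)\setminus A(T)$ are $C$-crowded in $A(h)$. The claim follows from (3.2).

Let $W=W(h)$. On $[h,T]$ we have $c\le v\le CW$. By the claim, (5.4) and (5.5),
$$\frac12P\log W=av-\partial_tv+O(1)\qquad\text{in }H^{-n/2}.\tag{10.1}$$
Fix $t$ in a compact subinterval of $(h,T)$, and put $z=\log(u(t)/W)$. Then
$$\int(u-v)(t)\,z\le C[z],\qquad\int u(t)z_-\le C,\qquad\int v(s)z_+\le C\quad(h\le s\le T).$$
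Hence $\int(u+v+1)(t)\,|z|\le C(1+[z])$.

Multiply (10.1) at time $s$ by $e^{-as}z$, and integrate over $M$. Integration over $s\in[t,T]$ gives $\int zP\log W\ge-C(1+[z])$. Integration over $s\in[h,t]$ gives the corresponding upper bound. Thus (2.6) holds.

By (4.3), $\log W$ is bounded with all derivatives on compact sets containing no atom. Lemma 2.1 gives uniform bounds for $w$ there. Letting $\varepsilon\to0$ proves (ii), since $h$ is arbitrary.

Finally, suppose that $2\kappa m<\Lambda$. By (i), the last atom disappears at time $T_0(m)$. By (ii), the solution is smooth on $M$ afterwards. Brendle's theorem, applied from any later time, shows that it converges to a metric of constant Q-curvature. The other two cases of (iii) follow from (i). This proves Theorem 1.1.
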